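\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\RD}{\mathbf{RD}}
\newcommand{\QRD}{\mathbf{QRD}}
\newcommand{\CRD}{\mathbf{CRD}}
\newcommand{\EQRD}{\mathbf{EQRD}}
\newcommand{\ECRD}{\mathbf{ECRD}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\co}{^{\mathrm{co}}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\rid}{\mathsf{d}}
\newcommand{\rc}{\mathbin{;}}
\newcommand{\orc}{\mathbin{;^{\circ}}}
\newcommand{\ole}{\mathrel{\leq^{\circ}}}
\newcommand{\cv}{^{\bot}}
\newcommand{\gr}[1]{\Gamma_{#1}}
\newcommand{\fn}[1]{\widehat{#1}}
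\newcommand{\lift}[1]{\overline{#1}}
\DeclareMathOperator{\img}{Img}

\begin{document}

\title{The Duality of Quotients and Comprehensions\\ via Graph Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dagnino and Pasquali proved that a relational doctrine has quotients exactly
when its opposite has comprehensions, and that the corresponding 2-categories
are 2-dually isomorphic. We give a simpler proof, starting from the axioms.
One cycle of three inequalities reduces a relational doctrine to a functor
subject to two conditions: kernels are reflexive and images are coreflexive.
Reversing all arrows and inequalities swaps the two conditions, and it swaps
quotients with comprehensions. The left adjoints to reindexing, on which the
original proof is built, are not needed.
\end{abstract}

\noindent\textbf{Keywords:} relational doctrines, quotients, comprehensions,
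duality, equipments

\section{Introduction}
\label{sect:intro}

Lawvere's doctrines \cite{Lawvere70} describe a logic by means of posets of
formulas indexed over a category of contexts. Quotients and comprehensions are
expressed in them by universal properties \cite{Lawvere70,MR13}. Relational
doctrines \cite{DP23,DPquot} do the same for the calculus of relations, with
posets of binary relations indexed over pairs of objects.

Dagnino and Pasquali \cite{DPdual} showed that in this setting the two
universal properties are dual. Each relational doctrine $R$ has an opposite
$R\op$, which has comprehensions if and only if $R$ has quotients, and the
construction is an isomorphism of 2-categories reversing the 2-arrows. Their
proof, the only one we know of, has to work around an asymmetry. The axioms of
a relational doctrine say that reindexing preserves the relational operations
laxly, and they do not survive a reversal of the order. Reindexing is therefore
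replaced by its left adjoint, and the axioms, the morphisms and the graphs of
arrows are all carried across the adjunction, using a calculus of graphs
developed in \cite{DPquot}.

In this paper we remove the asymmetry before dualising. We take as primitive
the functor $\Gamma$ that sends an arrow to its graph. The axioms on reindexing
then reduce to
\[
\rid\leq\gr f\rc\gr f\cv
\qquad\text{and}\qquad
\gr f\cv\rc\gr f\leq\rid ,
\]
and each of these is the other one with composition and order reversed. So the
opposite doctrine is given by the \emph{same} functor between the reversed
categories, and the duality can be read off the definitions.

This way of presenting relations is not ours. It is an ordered, involutive
variant of Wood's proarrow equipments \cite{Wood82}. Shulman
\cite{Shulman08} compares equipments with framed bicategories, of which
relational doctrines are known to be an instance \cite[Remark~2.2]{DPquot}. Our
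contribution is a short direct proof of the comparison for relational
doctrines, and the observation that it leaves no calculation to do in the
duality theorem. No result from the literature is assumed.

Section~\ref{sect:prelim} contains the definitions. Section~\ref{sect:graphs}
passes from doctrines to graph functors, and Section~\ref{sect:duality} deduces
the duality. Section~\ref{sect:conclu} compares the two proofs and discusses
related work.

\section{Preliminaries}
\label{sect:prelim}

The notions in this section are those of \cite{DPquot,DPdual}.

\subsection{Relational doctrines}

An \emph{ordered category with involution} \cite{Lambek99} is a category $\KK$
with partially ordered hom-sets, monotone composition, and monotone maps
$(-)\cv:\KK(X,Y)\to\KK(Y,X)$ such that
\[
(\alpha\rc\beta)\cv=\beta\cv\rc\alpha\cv
\qquad \rid_X\cv=\rid_X
\qquad \alpha^{\bot\bot}=\alpha .
\]
Here $\rid_X$ is the identity on $X$ and $\alpha\rc\beta$ is $\alpha$ followed
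by $\beta$. We call the arrows of $\KK$ \emph{relations} and $\alpha\cv$ the
\emph{converse} of $\alpha$.

\begin{definition}
A \emph{relational doctrine} on a base category $\CC$ is a functor
$R:(\CC\times\CC)\op\to\Pos$ together with operations making the posets
$R(X,Y)$ the hom-posets of an ordered category with involution $\KK_R$. The
\emph{reindexing} maps $R_{f,g}=R(f,g)$ must satisfy
\begin{align}
R_{f,g}(\alpha)\rc R_{g,h}(\beta)&\leq R_{f,h}(\alpha\rc\beta)
  \tag{R1}\label{R1}\\
\rid_A&\leq R_{f,f}(\rid_X) \tag{R2}\label{R2}\\
R_{f,g}(\alpha)\cv&\leq R_{g,f}(\alpha\cv) \tag{R3}\label{R3}
\end{align}
for all $f:A\to X$, $g:B\to Y$, $h:C\to Z$, $\alpha\in R(X,Y)$ and
$\beta\in R(Y,Z)$.
\end{definition}

The \emph{graph}, \emph{kernel} and \emph{image} of an arrow $f:X\to Y$ are
\[
\gr f=R_{f,\id}(\rid_Y)
\qquad \ker_f=\gr f\rc\gr f\cv
\qquad \img_f=\gr f\cv\rc\gr f .
\]
The doctrine is \emph{extensional} if parallel arrows with the same graph are
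equal.

A \emph{1-arrow} $F:R\to S$ consists of a functor $\fn F$ between the bases and
a monotone, converse-preserving functor $\lift F:\KK_R\to\KK_S$ that agrees
with $\fn F$ on objects, such that
\begin{equation}\label{eq:one}
\lift F(R_{f,g}(\alpha))=S_{\fn Ff,\fn Fg}(\lift F\alpha)
\qquad\text{for all } f,g,\alpha .
\end{equation}
A \emph{2-arrow} $\theta:F\Rightarrow G$ is a natural transformation from
$\fn F$ to $\fn G$ such that
\begin{equation}\label{eq:two}
\lift F\alpha\leq S_{\theta_X,\theta_Y}(\lift G\alpha)
\qquad\text{for all }\alpha\in R(X,Y).
\end{equation}
With the usual compositions of functors and natural transformations, these form
a 2-category $\RD$. We write $\RD\co$ for $\RD$ with its 2-arrows reversed.

\subsection{Quotients and comprehensions}

An \emph{equivalence relation} on $X$ is a relation $\rho\in R(X,X)$ with
$\rid_X\leq\rho$, $\rho\cv=\rho$ and $\rho\rc\rho\leq\rho$.\footnote{Symmetry
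is written $\rho\cv\leq\rho$ in \cite{DPdual}. Taking converses gives the
other inequality.}
A \emph{quotient arrow} for $\rho$ is an arrow $q:X\to W$ with $\rho\leq\ker_q$
such that each $f:X\to Z$ with $\rho\leq\ker_f$ equals $h\circ q$ for a unique
$h$. It is \emph{effective} if $\ker_q=\rho$ and \emph{surjective} if
$\img_q=\rid_W$. A doctrine \emph{has quotients} if all its equivalence
relations have effective surjective quotient arrows.

A \emph{predicate} on $X$ is a relation $\phi\in R(X,X)$ with
$\phi\leq\rid_X$, $\phi\cv=\phi$ and $\phi\leq\phi\rc\phi$.
A (strong) \emph{comprehension arrow} for $\phi$ is an arrow $k:W\to X$ with
$\img_k\leq\phi$ such that each $f:Z\to X$ with $\img_f\leq\phi$ equals
$k\circ h$ for a unique $h$. It is \emph{full} if $\img_k=\phi$ and
\emph{injective} if $\ker_k=\rid_W$. A doctrine \emph{has comprehensions} if
all its predicates have full injective comprehension arrows.

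A 1-arrow $F$ \emph{preserves quotients} if $\fn Fq$ is a quotient arrow for
$\lift F\rho$ whenever $q$ is one for $\rho$. Preservation of comprehensions is
defined in the same way. The doctrines with quotients, the 1-arrows preserving
quotients and all 2-arrows between them form the 2-category $\QRD$, and $\CRD$
is its analogue for comprehensions. Their full 2-subcategories on the
extensional doctrines are $\EQRD$ and $\ECRD$.

\section{Relational doctrines are graph functors}
\label{sect:graphs}

In this section we eliminate reindexing from the definition of $\RD$. Kernels
and images, and hence quotients and comprehensions, already depend on it only
through graphs.

\begin{definition}
Let $\CC$ be a category and $\KK$ an ordered category with involution on the
same objects. A \emph{graph functor} is an identity-on-objects functor
$\Gamma:\CC\to\KK$ such that, for every $f:X\to Y$,
\begin{equation}\tag{G}\label{G}
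\rid_X\leq\ker_f
\qquad\text{and}\qquad
\img_f\leq\rid_Y ,
\end{equation}
where $\ker_f=\gr f\rc\gr f\cv$ and $\img_f=\gr f\cv\rc\gr f$ as before.
\end{definition}

The basic example is the inclusion of sets and functions into sets and
relations.

\begin{proposition}\label{prop:objects}
Taking graphs is a bijection from the relational doctrines $R$ on $\CC$ with
$\KK_R=\KK$ to the graph functors $\Gamma:\CC\to\KK$. Its inverse is given by
\begin{equation}\label{eq:reidx}
R_{f,g}(\alpha)=\gr f\rc\alpha\rc\gr g\cv .
\end{equation}
\end{proposition}

\begin{proof}
Let $R$ be a relational doctrine, $f:A\to X$ and $\alpha\in R(X,Y)$. Since
$\gr f=R_{f,\id}(\rid_X)$ and $R_{\id,f}(\gr f)=R_{f,f}(\rid_X)$, we have
\begin{equation}\label{eq:cycle}
\gr f\rc\alpha
\overset{\eqref{R1}}{\leq} R_{f,\id}(\alpha)
\overset{\eqref{R2}}{\leq} R_{\id,f}(\gr f)\rc R_{f,\id}(\alpha)
\overset{\eqref{R1}}{\leq} \gr f\rc\alpha .
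\end{equation}
So $R_{f,\id}(\alpha)=\gr f\rc\alpha$. In particular $\Gamma$ is a functor:
$\gr{u\circ f}=R_{f,\id}(\gr u)=\gr f\rc\gr u$ and $\gr\id=\rid$. The converse
is a monotone involution, so \eqref{R3} applied to $\alpha$ and to $\alpha\cv$
gives $R_{\id,g}(\alpha)=R_{g,\id}(\alpha\cv)\cv=\alpha\rc\gr g\cv$. As
$R_{f,g}=R_{f,\id}\circ R_{\id,g}$, this proves \eqref{eq:reidx}.

Now let $\Gamma:\CC\to\KK$ be any identity-on-objects functor. Then
\eqref{eq:reidx} defines a functor $R$ with $R_{f,\id}(\rid)=\gr f$, and it
remains to see that $R$ satisfies \eqref{R1}--\eqref{R3} if and only if
$\Gamma$ satisfies \eqref{G}. Both sides of \eqref{R3} are
$\gr g\rc\alpha\cv\rc\gr f\cv$. Axiom \eqref{R2} reads $\rid\leq\ker_f$. Axiom
\eqref{R1} reads
\[
\gr f\rc\alpha\rc{\img_g}\rc\beta\rc\gr h\cv
\ \leq\ \gr f\rc\alpha\rc\beta\rc\gr h\cv ,
\]
which follows from $\img_g\leq\rid$, and is that inequality when
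$f,h,\alpha,\beta$ are identities.
\end{proof}

We identify each relational doctrine with its graph functor. The morphisms
translate as follows.

\begin{proposition}\label{prop:arrows}
In the definitions of 1-arrow and 2-arrow, conditions \eqref{eq:one} and
\eqref{eq:two} can be replaced, respectively, by
\begin{align}
\lift F(\gr f)&=\gr{\fn Ff}
  &&\text{for all } f, \label{eq:one-g}\\
\lift F\alpha\rc\gr{\theta_Y}&\leq\gr{\theta_X}\rc\lift G\alpha
  &&\text{for all }\alpha\in R(X,Y). \label{eq:two-g}
\end{align}
\end{proposition}

\begin{proof}
Condition \eqref{eq:one-g} is the case $g=\id$, $\alpha=\rid$ of
\eqref{eq:one}, and it implies the general case by \eqref{eq:reidx}. Condition
\eqref{eq:two} reads
$\lift F\alpha\leq\gr{\theta_X}\rc\lift G\alpha\rc\gr{\theta_Y}\cv$. By
\eqref{G}, composing it on the right with $\gr{\theta_Y}$ yields
\eqref{eq:two-g}, and composing \eqref{eq:two-g} on the right with
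$\gr{\theta_Y}\cv$ yields it back.
\end{proof}

\section{Reversal exchanges quotients and comprehensions}
\label{sect:duality}

For an ordered category with involution $\KK$, let $\KK^\circ$ be the one
obtained by reversing both the arrows and the order:
\[
\KK^\circ(X,Y)=\KK(Y,X)\op
\qquad
\alpha\orc\beta=\beta\rc\alpha
\qquad
\alpha\ole\beta\iff\beta\leq\alpha .
\]
Identities and converses are unchanged. If $R$ is a relational doctrine with
graph functor $\Gamma:\CC\to\KK$, its \emph{opposite} $R\op$ is the same
assignment $f\mapsto\gr f$, regarded as a functor $\CC\op\to\KK^\circ$. Since
composition is reversed, its kernels and images are
\begin{equation}\label{eq:swap}
\ker^\circ_f=\img_f
\qquad\text{and}\qquad
\img^\circ_f=\ker_f .
\end{equation}
Likewise, for a 1-arrow $F$ and a 2-arrow $\theta$, let $F\op$ and $\theta\op$
be the same assignments, regarded in the reversed categories.

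\begin{proposition}\label{prop:invo}
Taking opposites is a 2-functor $\Omega:\RD\co\to\RD$ with
$\Omega\circ\Omega\co=\mathsf{Id}_{\RD}$. In particular, it is an isomorphism.
\end{proposition}

\begin{proof}
By \eqref{eq:swap}, reversal exchanges the two halves of \eqref{G}, so $R\op$
is a relational doctrine. It leaves \eqref{eq:one-g} unchanged, so $F\op$ is a
1-arrow. Condition \eqref{eq:two-g} for $\theta\op:G\op\Rightarrow F\op$ at
$\alpha\in R\op(Y,X)$ is
\[
\lift G\alpha\orc\gr{\theta_X}\ \ole\ \gr{\theta_Y}\orc\lift F\alpha ,
\]
which is condition \eqref{eq:two-g} for $\theta:F\Rightarrow G$ written from
right to left. Identities and composites are preserved, as they always are on
taking opposites of functors and natural transformations. Reversing twice
changes nothing.
\end{proof}

\begin{remark}\label{rem:same}
This is exactly the 2-functor $\Omega$ of \cite{DPdual}. The base, the fibres,
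the relational operations and the action on 1-arrows and 2-arrows agree by
definition. For reindexing, \eqref{eq:reidx} gives
\[
R\op_{f,g}(\alpha)=\gr f\orc\alpha\orc\gr g\cv=\gr g\cv\rc\alpha\rc\gr f .
\]
This is the left adjoint of $R_{g,f}$ used there: the unit
$\alpha\leq{\ker_g}\rc\alpha\rc{\ker_f}$ and the counit
${\img_g}\rc\beta\rc{\img_f}\leq\beta$ hold by \eqref{G}.
\end{remark}

We can now read off the duality \cite[Propositions~5.4--5.7]{DPdual}.

\begin{theorem}\label{thm:duality}
Let $R$ be a relational doctrine.
\begin{enumerate}
\item The equivalence relations of $R$ are the predicates of $R\op$. An arrow
is a quotient arrow for $\rho$ in $R$ if and only if it is a comprehension
arrow for $\rho$ in $R\op$. It is effective (resp.\ surjective) in $R$ if and
only if it is full (resp.\ injective) in $R\op$.
\item $R$ has quotients exactly when $R\op$ has comprehensions, and $R$ has
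comprehensions exactly when $R\op$ has quotients.
\item $\Omega$ restricts to isomorphisms of 2-categories
\[
\QRD\co\cong\CRD
\qquad\text{and}\qquad
\EQRD\co\cong\ECRD .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:swap} and the definition of $\KK^\circ$, the two entries in each
row below are the same statement.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c}
\text{in } R & \text{in } R\op\\ \hline
\rid_X\leq\rho,\ \ \rho\cv=\rho,\ \ \rho\rc\rho\leq\rho
  & \rho\ole\rid_X,\ \ \rho\cv=\rho,\ \ \rho\ole\rho\orc\rho\\
f:X\to Z \text{ and } \rho\leq\ker_f
  & f:Z\to X \text{ and } \img^\circ_f\ole\rho\\
f=h\circ q & f=q\circ h\\
\ker_q=\rho & \img^\circ_q=\rho\\
\img_q=\rid_W & \ker^\circ_q=\rid_W
\end{array}
\]
The left column lists the clauses defining quotients and the right column those
defining comprehensions. This proves item~1, and item~2 follows by applying
item~1 to $R$ and to $R\op$.

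A 1-arrow $F$ acts on arrows and relations as $F\op$ does. So, by item~1, $F$
preserves quotients if and only if $F\op$ preserves comprehensions. Thus an
object or a 1-arrow lies in $\QRD$ if and only if its image under the
isomorphism $\Omega$ lies in $\CRD$, and neither 2-category restricts the
2-arrows. Finally, extensionality says that $\Gamma$ is faithful, which is
unaffected by reversal.
\end{proof}

\section{Concluding remarks}
\label{sect:conclu}

We have obtained the duality, for arbitrary relational doctrines and at the
level of 2-categories, by reversing a presentation whose axioms are symmetric.
The final matching of the two universal properties is the same as in
\cite{DPdual}. The simplification lies in what precedes it, in two respects.

First, the proof in \cite{DPdual} takes the calculus of graphs as given. In
\cite[Propositions~2.5 and~2.7]{DPquot}, two calculations prove the
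inequalities \eqref{G} and two more derive \eqref{eq:reidx}. We proceed in the
other order. The cycle \eqref{eq:cycle} gives \eqref{eq:reidx} and the
functoriality of $\Gamma$ directly, and substitution then shows that \eqref{G}
is \emph{equivalent} to the axioms.

Second, this equivalence makes it unnecessary to transport any structure. If
$R\op$ is defined through left adjoints, one needs to know that they exist, are
functorial, preserve the three relational operations oplaxly, and commute with
1-arrows. One must also compute the graphs of $R\op$, and its own left adjoints
in order to get $(R\op)\op=R$. None of these steps occurs above, since $R\op$
has the same graphs as $R$ by definition. Left adjoints appear only in
Remark~\ref{rem:same}, to confirm that the two constructions agree.

Several ingredients have close precedents. Formula \eqref{eq:reidx} is the
ordered case of Shulman's description of restriction by composition with base
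change objects \cite[Section~4]{Shulman08}. The category $\KK_R$, with 2-arrows
seen as lax natural transformations, is studied in \cite[Section~7]{DPquot},
and the preservation of graphs by 1-arrows is noted in
\cite[Section~2]{DPcauchy}. The reversal $\KK\mapsto\KK^\circ$ is the standard
reversal of both 1-cells and 2-cells, which in Street's formal theory of monads
\cite{Street72} turns Kleisli objects of monads into objects of coalgebras of
comonads. In the setting of Priestley duality, Kurz, Moshier and Jung
\cite{KMJ26} use opposite double categories to exchange idempotent relations
above the identity with those below it, just as equivalence relations and
predicates are exchanged here.

\end{document}
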